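\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{claim}{Claim}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\cK{\mathcal{K}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\ep{\varepsilon}
\def\bn{\overline{\nabla}}
\def\bR{\overline{R}}
\numberwithin{equation}{section}

\begin{document}

\title[Isolated singularities and space forms]{Isolated singularities of convex hypersurfaces in Riemannian manifolds and a characterization of space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J96, 53C42}
\keywords{Isolated singularities, Monge-Amp\`ere equation, prescribed curvature, tangent cones, space forms.}

\begin{abstract}
We consider convex hypersurfaces of prescribed positive Gauss-Kronecker curvature with an isolated singularity in an arbitrary Riemannian manifold $M^{n+1}$. We prove that the limit unit normal at every such singularity is a $C^1$ hypersurface of the sphere if and only if $n\leq 4$ or $M$ has constant curvature. For $n\geq 5$, singularities whose tangent cone has a flat face exist at every point where the sectional curvature is not constant, and for every prescribed curvature function. In these dimensions, a classification of isolated singularities by smooth convex hypersurfaces of the sphere is therefore possible only in space forms.
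\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the shape of a convex hypersurface of prescribed Gauss-Kronecker curvature $\cK>0$ at a conical point $p$ of a Riemannian manifold $M^{n+1}$, $n\geq 2$. This shape is recorded by the \emph{limit unit normal}, the set $\sigma\subset\S^n\subset T_pM$ of limits of unit normals at points tending to $p$.

The study of such points goes back to J\"orgens \cite{Jor}. For analytic $\cK$, G\'alvez, Jim\'enez and Mira \cite{GJM1,GJM2} proved that $\sigma$ classifies them in three-dimensional space forms: embedded isolated singularities correspond bijectively to regular, analytic, strictly convex Jordan curves in $\S^2$. They suggested in \cite{GJM1} that their strategy should apply in any dimension. For the equation $\det D^2u=f$, regularity in higher dimensions has been obtained through the dual obstacle problem, whose free boundary plays the role of $\sigma$. Savin \cite{Sav} showed that it is $C^{1,\alpha}$, and Huang, Tang and Wang \cite{HTW} that it is smooth, or analytic, when the data are; see \cite{JTX,JMSTX} for later developments. Via projective models, this equation describes hypersurfaces in space forms. In other ambient spaces the Hessian acquires a lower order term that cannot be removed.

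We determine exactly which ambient spaces force $\sigma$ to be $C^1$. Isolated singularities are understood in the sense of Definition \ref{def} below.

\begin{theorem}\label{main}
Let $M^{n+1}$, $n\geq2$, be a connected Riemannian manifold and let $\cK>0$ be a smooth function on $M$. The following are equivalent:
\begin{enumerate}
\item The limit unit normal of every isolated singularity of prescribed curvature $\cK$ in $M$ is a $C^1$ hypersurface of $\S^n$.
\item Either $n\leq4$, or $M$ has constant sectional curvature.
\end{enumerate}
\end{theorem}

The proof splits into two tasks. The first is to describe an arbitrary singularity. A \emph{flat face} of a convex cone will mean a set of dimension at least two along which the cone meets a supporting hyperplane. Flat faces of the tangent cone correspond to corners of $\sigma$.

\begin{theorem}\label{reg}
Let $\Sigma\subset M^{n+1}$ have an isolated singularity of prescribed curvature $\cK$ at $p$. Then:
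\begin{enumerate}
\item Near $p$, the principal curvatures of $\Sigma$ are at most $C/{\rm dist}(\cdot,p)$.
\item $\Sigma$ has a unique tangent cone at $p$, which is convex and $C^{1,1}$ away from its vertex, and $\sigma$ bounds a strictly convex domain of an open hemisphere.
\item Every flat face of the tangent cone has dimension at most $n/2$.
\item If $n\leq 4$, or if $M$ has constant curvature near $p$, there are no flat faces and $\sigma$ is of class $C^1$.
\end{enumerate}
\end{theorem}

The second task is to show that flat faces occur in all remaining cases.

\begin{theorem}\label{flat}
Let $n\geq5$, and let $p\in M^{n+1}$ be a point at which the sectional curvature is not constant. For every smooth $\cK>0$ there is an isolated singularity of prescribed curvature $\cK$ at $p$ whose tangent cone has a flat face. Its limit unit normal is not of class $C^1$.
\end{theorem}

Thus, for $n\geq 5$, neither the classification of \cite{GJM1,GJM2} nor Savin's theorem extends to any manifold of non-constant curvature, even if the metric is analytic and $\cK\equiv1$. We do not address regularity beyond $C^1$, nor the analytic classification, in general manifolds with $n\leq 4$.

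The threshold has a geometric explanation. In a space form, two geodesics issuing from $p$ span a totally geodesic surface. Otherwise, two suitable geodesics bound a surface that is tangent at $p$ to their plane and has two positive principal curvatures of order $r$ at distance $r$ from $p$. Together with $n-2$ conical curvatures of order $1/r$, this gives a barrier of Gauss-Kronecker curvature $r^{4-n}$, which dominates $\cK$ when $n\geq5$. Lytchak and Petrunin \cite{LP} found other non-Euclidean features of convex sets in generic metrics; their results are not used here.

Section \ref{prelim} sets up the equation. In Section \ref{cone} we prove items (1) and (2) of Theorem \ref{reg} by a Pogorelov type computation, in the form used in \cite{SUW}; the Euclidean estimate is due to Savin. The remaining items are proved in Section \ref{limit}. There, Lemma \ref{core} adapts a nondegeneracy estimate of \cite{Sav}, and the critical case $n=4$ ends with a variant of the classical two-dimensional strict convexity argument of Aleksandrov and Heinz \cite{He}. Item (3) may be compared with Caffarelli's bound \cite{Caf} for the sets on which a Euclidean solution is affine. Section \ref{examples}, which does not depend on Section \ref{limit}, proves Theorem \ref{flat}. Its boundary estimates follow the scheme of \cite{CNS}.

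\section{The prescribed curvature equation: preliminaries}\label{prelim}

Take normal coordinates $P=(x,z)\in\R^n\times\R$ at $p\in (M,g)$, with basis $e_1,\dots,e_{n+1}$, and let $r=|P|$. Let $\bn$ be the Levi-Civita connection and $\bR$ the curvature tensor at $p$, with $\bR(X,Y)=[\bn_X,\bn_Y]-\bn_{[X,Y]}$. The Christoffel symbols satisfy
\begin{equation}\label{Gamma}
\begin{gathered}
\Gamma_P(P,P)=0,\\
\Gamma_P(X,Y)=\tfrac13\big(\bR(P,X)Y+\bR(P,Y)X\big)+O(r^2|X||Y|).
\end{gathered}
\end{equation}
The second fundamental form of a graph $z=u(x)$, for the upward unit normal, is a positive multiple of
$$w[u]=D^2u+A(x,u,Du),\qquad A(x,z,y)(\xi,\xi)=\omega\big(\Gamma_P(X,X)\big),$$
where $X=(\xi,y\cdot\xi)$ and $\omega=dz-y\cdot dx$. So the graph has positive principal curvatures with product $\cK$ if and only if
\begin{equation}\label{MA}
w[u]>0,\qquad \det w[u]=\cK(x,u)\,J(x,u,Du)=:f(x,u,Du),
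\end{equation}
where $J=|\omega|_g^{n+2}\det (g_{ab})>0$. We abbreviate $w=w[u]$.

\begin{definition}\label{def}
A hypersurface $\Sigma$ has an \emph{isolated singularity of prescribed curvature $\cK$} at $p$ if, in some normal coordinates at $p$, it is the graph over a ball $B_\rho$ of a Lipschitz function $u$ with $u(0)=0$ that is a smooth solution of \eqref{MA} in $B_\rho\setminus\{0\}$ and is not $C^1$ at the origin.
\end{definition}

{\bf Convention:} All graphs lie in a small neighborhood of $p$ and have gradient bounded by a constant $\Lambda$. Unless otherwise stated, $c,C>0$ may depend on $\Lambda$, $g$, $\cK$ and on the solution under study. We allow linear changes $(x,z)\mapsto(Tx,z-y\cdot x)$. They preserve \eqref{Gamma}, transform $w$ as a quadratic form and multiply $f$ by a constant.

For $X=(x,y\cdot x)$ we have $\Gamma_X(X,X)=0$ and $|X-P|=|y\cdot x-z|$. Hence
\begin{equation}\label{A}
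|A|\leq Cr,\qquad |A(x,z,y)(x,x)|\leq C|x|^2\,|y\cdot x-z|.
\end{equation}
If $w>0$ off the origin, the function $v=x\cdot Du-u$ therefore satisfies $v'\geq-C|x||v|$ along rays. Since $v\to-u(0)$ at the origin, Gronwall's inequality gives
\begin{equation}\label{radial}
x\cdot Du-u\geq-C\max\{u(0),0\}.
\end{equation}

On $\{x_n>0\}$ we write $x=t(\theta,1)$ with $\theta\in\R^{n-1}$, and $u=t\,\zeta(t,\theta)$, so that $v=t^2\zeta_t$. Let $W$ be the matrix of $w/t$ in the frame $\partial_t,\partial_{\theta_i}$. Then $\det W=t^{n-2}\det w$ and
\begin{equation}\label{W}
W_{tt}=\zeta_{tt}+\frac2t\zeta_t+a_{tt},\qquad W_{ti}=\zeta_{ti}+a_{ti},\qquad W_{ij}=\zeta_{ij}+a_{ij},
\end{equation}
where $a$ is the matrix of $A/t$. If $\theta$ and $\zeta$ are bounded, \eqref{A} gives
\begin{equation}\label{a}
|a_{tt}|\leq Ct|\zeta_t|,\qquad |a_{ti}|\leq Ct,\qquad |a_{ij}|\leq Ct^2.
\end{equation}

The next lemma replaces the comparison principle.

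\begin{lemma}\label{touch}
Let $\cD\subset B_\rho$ be open, with $\rho$ small, and let $u,\psi\in C^2(\cD)\cap C^0(\overline\cD)$. Suppose that $u\geq\psi$ on $\partial\cD$ and $u<\psi$ somewhere. Then at some point of $\cD$ we have $u<\psi$, $|Du-D\psi|\leq\psi-u$ and $w[u]>w[\psi]$.
\end{lemma}
\begin{proof}
Let $\delta>0$ be the maximum of $(\psi-u)/(1-C_*|x|^2)$, where $4C_*\rho\leq1$. At a maximum point, $\delta/2\leq\psi-u\leq\delta$, $|Du-D\psi|\leq\delta/2$ and $D^2u\geq D^2\psi+2\delta C_*I$. The two values of $A$ differ by at most $C\delta$, so it suffices to take $C_*=C$.
\end{proof}

\section{The tangent cone at an isolated singularity}\label{cone}

We denote the principal curvatures by $\kappa_1\geq\dots\geq\kappa_n$.

\begin{lemma}\label{pog}
There is $C_0$, depending only on $\Lambda$ and $g$, with the following property. Let $\Sigma'$ be a compact piece of a smooth graph solving \eqref{MA} for some positive smooth function $\cK$. Let $\eta$ be a smooth ambient function such that, on $\Sigma'$,
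$$0\leq\eta\leq2,\qquad |\bn\eta|\leq4,\qquad \bn^2\eta\geq C_0(\eta+r|\bn\eta|)\,g.$$
Then $\eta\kappa_1\leq C'(1+\max_{\partial\Sigma'}\eta\kappa_1)$, where $C'$ depends only on $\Lambda$, $g$ and the $C^2$ norm of $\log\cK$ along $\Sigma'$.
\end{lemma}
\begin{proof}
In this proof $C$ depends only on $\Lambda$ and $g$. Let $S$ be the second fundamental form, $N$ the unit normal and $\nu=\langle N,\partial_z\rangle\geq 1/C$. We may assume that $\log\kappa_1-\log\nu+\log\eta$ attains its maximum at an interior point where $\eta\kappa_1\geq2$; in particular $\kappa_1\geq1$. Extend a principal frame at this point by radial parallel transport in $\Sigma'$, and replace $\kappa_1$ by $S_{11}$. Put $\cL=\sum\kappa_i^{-1}\nabla_i\nabla_i$ and $T=\sum\kappa_i^{-1}$.

The Codazzi, Gauss and Ricci equations give
$$\nabla_iS_{jk}=\nabla_jS_{ik}+O(1),\quad \nabla_i\nabla_iS_{11}=\nabla_1\nabla_1S_{ii}+\kappa_1\kappa_i(\kappa_1-\kappa_i)+O(\kappa_1).$$
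Together with the derivatives of $\log\det S=\log\cK$ and the Weingarten formula, they yield
\begin{align*}
\cL S_{11}&\geq\sum_{i,j}\frac{(\nabla_1S_{ij})^2}{\kappa_i\kappa_j}+\kappa_1(n\kappa_1-{\rm tr}\,S-CT-C'),\\
-\cL\nu/\nu&\geq{\rm tr}\,S-CT-C'.
\end{align*}
Moreover, $\cL\eta\geq C_0(\eta+r|\bn\eta|)T-4n$.

Let $\alpha_i=\nabla_iS_{11}/\kappa_1$, $\beta_i=\nabla_i\nu/\nu$ and $\gamma_i=\nabla_i\eta/\eta$. At the maximum, $\alpha_i=\beta_i-\gamma_i$. Since $\bn\partial_z=O(r)$, we have $|\beta_i|\leq C(\kappa_i+r)$. Also $|\gamma_i|\leq|\bn\eta|/\eta\leq2\kappa_1$, so $|\alpha_i|\leq C\kappa_1$. By the Codazzi equation,
$$\frac1{\kappa_1}\sum_{i,j}\frac{(\nabla_1S_{ij})^2}{\kappa_i\kappa_j}\geq\frac{\alpha_1^2}{\kappa_1}+2\sum_{i>1}\frac{\alpha_i^2}{\kappa_i}-CT.$$
Applying $\cL$ to the test function, we obtain
$$0\geq n\kappa_1+\sum_{i>1}\frac{\alpha_i^2-\gamma_i^2}{\kappa_i}-\frac{\gamma_1^2}{\kappa_1}+C_0\Big(1+\frac{r|\bn\eta|}\eta\Big)T-CT-\frac{C'}\eta.$$
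Now $\alpha_i^2-\gamma_i^2\geq-2|\beta_i\gamma_i|\geq-C(\kappa_i+r)|\bn\eta|/\eta$ and $\gamma_1^2/\kappa_1\leq8/\eta$. For large $C_0$ the terms containing $T$ have nonnegative sum, and $\eta\kappa_1\leq C'$ follows.
\end{proof}

For small $r$ we have $\bn^2r\geq(g-dr^2)/(2r)$. Hence two admissible choices are
\begin{equation}\label{eta}
\eta=1+4C_0r^2,\qquad\qquad \eta=r-\ep+12C_0(r^3-\ep^3)\ \text{ on }\{r\geq\ep\}.
\end{equation}

\emph{Proof of items (1) and (2) of Theorem \ref{reg}:} Shrink the ball so that $u$ is smooth up to its boundary. The second choice in \eqref{eta}, with $\ep\to0$, gives item (1). Equivalently,
\begin{equation}\label{upper}
|D^2u|\leq C/|x|.
\end{equation}
By \eqref{A}, for a suitable constant the function $\bar u=u+C|x|^3$ satisfies
\begin{equation}\label{ubar}
0<w\leq D^2\bar u\leq w+C|x|I\qquad\text{for }x\neq0.
\end{equation}
It is convex on the lines that miss the origin, hence convex by continuity, and strictly convex by \eqref{ubar}. Let $\cB=\partial\bar u(0)$ be its subdifferential, and let $h$ be the support function of $\cB$. Then $u(\lambda x)/\lambda\to h(x)$ as $\lambda\downarrow0$, so the graph of $h$ is the tangent cone. By \eqref{radial} the convergence is monotone:
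\begin{equation}\label{mono}
u\geq h,\qquad \zeta_t\geq0.
\end{equation}
By \eqref{upper}, $h$ is $C^{1,1}$ away from the origin. Thus every supporting hyperplane of $\cB$ touches it at a single point. If $\cB$ had empty interior it would then be a point, and $u$ would be $C^1$. So $\cB$ is a strictly convex body.

Strict convexity of $\bar u$ gives $D\bar u(x)\notin\cB$ for $x\neq0$, so all limits of $Du$ at the origin lie in $\partial\cB$. Conversely, let $y_j\notin\cB$ tend to $y\in\partial\cB$. Then $\bar u-y_j\cdot x$ has a local minimum at a point $x_j\neq0$, with $x_j\to0$, and so $Du(x_j)\to y$. Therefore
$$\sigma=\big\{(-y,1)/\sqrt{1+|y|^2}:\ y\in\partial\cB\big\},$$
which proves item (2). \hfill$\Box$

\medskip
The flat faces of the tangent cone project to those normal cones $\{x:h(x)=y\cdot x\}$, $y\in\partial\cB$, that have dimension at least two. Hence \emph{$\sigma$ is $C^1$ if and only if there are no flat faces.}

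\section{Regularity of the limit unit normal}\label{limit}

We keep the notation of Section \ref{cone}. The following lemma locates a scale below which $\bar u$ is comparable to its tangent cone.

\begin{lemma}\label{core}
There is $\ep_0>0$ with the following property. Let $G=h-y\cdot x$ be positive off the origin, and let $\Omega=\{G<1\}$ have diameter $d$. If $H>0$ satisfies
$$Hd\leq\ep_0,\qquad H^n|\Omega|^2\leq\ep_0,\qquad H^2d^3\leq\ep_0,$$
then $\bar u-y\cdot x\leq4H$ on $H\Omega$. If $A\equiv0$ and $\bar u=u$, the third condition is not needed.
\end{lemma}
\begin{proof}
John's lemma, applied to $\Omega-\Omega$, gives an ellipsoid $E$ centered at $0$ with $\Omega\subset E\subset B_{Cd}$ and $|E|\leq C|\Omega|$. Let $\|\cdot\|$ be the norm with unit ball $E$. Then $U:=\bar u-y\cdot x\geq G\geq\|x\|$.

Suppose that $G(x^*)<H$ and $U(x^*)>4H$. By convexity, $DU(x^*)\cdot x^*\geq U(x^*)>4H$. Let $\xi$ be the multiple of $DU(x^*)$ with $\xi\cdot x^*=4H$. A convex combination of $U\geq0$ and of the tangent plane inequality at $x^*$ gives $U\geq\xi\cdot x-4H$. Averaging with $U\geq\|x\|$, we find that
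$$\Phi:=U-\frac{\xi\cdot x}2-\frac{\|x\|^2}{64H}$$
is positive on $\{\|x\|=8H\}$. On the other hand, $\Phi(0)=0$, and the derivative of $\Phi$ at $0$ in the direction $x^*$ is $G(x^*)-2H<0$. So $\Phi$ has an interior minimum at some $x\neq0$, with $|x|\leq CHd$.

At this point $D^2\bar u\geq Q:=D^2\|x\|^2/(64H)$, and $Q\geq cI/(Hd^2)$. By \eqref{ubar} and the third condition, $w\geq Q/2$. Then $\det w\geq cH^{-n}|\Omega|^{-2}\geq c/\ep_0$, which contradicts \eqref{MA} if $\ep_0$ is small.
\end{proof}

\emph{Proof of items (3) and (4) of Theorem \ref{reg}:} Suppose that there is a flat face, of dimension $k\geq2$. Since $\cB$ has interior points, after a linear change we may assume that $h\geq0$, that the face is $F=\{h=0\}$, and that $F\setminus\{0\}\subset\{x_n>0\}$. The set $F_1=\{\theta:h(\theta,1)=0\}$ is compact and convex, of dimension $k-1$. We may also assume that its diameter is attained at the points $\pm e_1$. Then
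$$F_1\cap\{\pm\theta_1\geq1-\beta\}\subset \overline{B}_{2\sqrt\beta}(\pm e_1)\qquad\text{for }\beta>0.$$

From now on $\beta$ is small, $\delta>0$ is small in terms of $\beta$, and the constants $c,C$ depend on neither. Define
\begin{gather*}
G^\pm=h+\delta\Big(2x_n+\frac{x_n\mp x_1}\beta\Big),\\
\Omega^\pm=\{G^\pm<1\},\qquad D^\pm=\{\theta:G^\pm(\theta,1)<3\delta\}.
\end{gather*}
On the cone $\{x_n>0,\ |\theta|<2,\ \pm\theta_1<1+\beta\}$, the parenthesis is at least $\frac12(x_n+|x_n\mp x_1|/\beta)$. Outside this cone, $h\geq c(\beta)|x|$. Therefore
\begin{equation}\label{slab}
G^\pm\geq c\,\delta\big(|x|+|x_n\mp x_1|/\beta\big)\qquad\text{on }\R^n.
\end{equation}
As $\delta\to0$, the convex sets $D^\pm$ accumulate only at points of $F_1\cap\{\pm\theta_1\geq1-\beta\}$. So
\begin{equation}\label{thin}
\pm e_1\in D^\pm\subset B_{3\sqrt\beta}(\pm e_1)\cap\{|\theta_1\mp1|<\beta\}.
\end{equation}

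\begin{claim}\label{vol}
$|D^\pm|\leq C\beta\,\delta^{n/4}$.
\end{claim}
\begin{proof}[Proof of Claim \ref{vol}]
Assume $|\Omega^+|\geq|\Omega^-|$, the other case being symmetric. By \eqref{slab}, both sets have diameter at most $C/\delta$. So Lemma \ref{core} applies to both of them with
$$H=\ep_1\min\{|\Omega^+|^{-2/n},\delta^{3/2}\},$$
where $\ep_1>0$ is independent of $\beta$ and $\delta$. Since $|G^\pm-h|\leq CG^\pm$ by \eqref{slab}, we get $0\leq\bar u\leq CH$ on the convex hull $Z$ of $H\Omega^+\cup H\Omega^-$.

The set $H\Omega^+$ lies in the slab $|x_n-x_1|\leq C\beta H/\delta$, while $H\Omega^-$ contains the point $H(e_n-e_1)/(3\delta)$. The cone from this point over the largest section of $H\Omega^+$ parallel to the slab shows that $|Z|\geq cH^n|\Omega^+|/\beta$.

On the other hand, $Z$ contains an ellipsoid $E$ with $|E|\geq c|Z|$. The concentric ellipsoid of half the size is mapped by $D\bar u$ into a set of volume at most $CH^n/|E|$. As $\det D^2\bar u\geq c$, this gives $|Z|\leq CH^{n/2}$. Hence
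$$H^{n/2}|\Omega^+|\leq C\beta.$$
For small $\beta$ this excludes $H=\ep_1|\Omega^+|^{-2/n}$. So $H=\ep_1\delta^{3/2}$ and $|\Omega^\pm|\leq C\beta\delta^{-3n/4}$. Finally, $\Omega^\pm$ contains the points $t(\theta,1)$ with $\theta\in D^\pm$ and $0<t<1/(3\delta)$, so $|D^\pm|\leq C\delta^n|\Omega^\pm|$.
\end{proof}

Since $h$ is $C^{1,1}$, we have $h(\theta,1)\leq C\,{\rm dist}(\theta,F_1)^2$ near $F_1$. Thus $D^+$ contains the $c\sqrt\delta$-neighborhood of $F_1\cap\{\theta_1\geq1-\beta/2\}$, and
\begin{equation}\label{lowvol}
|D^+|\geq c(\beta)\,\delta^{(n-k)/2}.
\end{equation}
Letting $\delta\to0$ in Claim \ref{vol} gives $k\leq n/2$. This proves item (3), and item (4) for $n\leq3$.

If $M$ has constant curvature near $p$, pass to projective coordinates that agree with the normal ones to first order at $p$. Then $A\equiv0$, we may take $\bar u=u$, and $h$ is unchanged. The proof of Claim \ref{vol} now works with $\delta$ in place of $\delta^{3/2}$ and gives $|D^+|\leq C\beta\delta^{n/2}$, contradicting \eqref{lowvol}. This case is essentially contained in \cite{Sav}.

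It remains to treat $n=4$, where $|D^\pm|\leq C\beta\delta$. Define $t_0$ by $t_0^4=c_0\delta^2/\beta$, with $c_0$ a small constant.

\begin{claim}\label{low}
There are points $\theta^\pm\in D^\pm$ with $\zeta(t_0,\theta^\pm)\leq2\delta$.
\end{claim}
\begin{proof}[Proof of Claim \ref{low}]
We consider the sign $+$. Let $\hat\zeta=\zeta+\delta(2+(1-\theta_1)/\beta)$. By \eqref{thin}, $\hat\zeta\geq\zeta+\delta$ on $D^+$. So if the claim fails, $\hat\zeta\geq3\delta$ on $\{t_0\}\times D^+$. By \eqref{mono}, the same holds on $(0,t_0]\times\partial D^+$.

John's lemma gives a quadratic polynomial $Q(\theta)$ with $0\leq Q\leq1$ on $D^+$, $D^2Q\geq cI/\beta$ and $\det D^2Q\geq c(\beta\delta)^{-2}$. Put
$$b=\frac{5\delta}2+\frac\delta4\Big(Q(\theta)+\frac{t^2}{t_0^2}\Big)-\ep\, t^{-1/2}.$$
Then $b<3\delta$ on $(0,t_0]\times \overline{D^+}$, while $\hat\zeta(t,e_1)\to2\delta$ as $t\to0$. For small $\ep>0$, the function $\hat\zeta-b$ therefore has a negative minimum at an interior point. There $\zeta_t=b_t>0$ and $D^2\zeta\geq D^2b$. By \eqref{a},
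$$b_{tt}+\frac2tb_t+a_{tt}\geq b_{tt}+\Big(\frac2t-Ct\Big)b_t\geq\frac\delta{t_0^2}.$$
The entries $a_{ti}=O(t_0)$ and $a_{ij}=O(t_0^2)$ can be absorbed when $c_0$ is small, because $t_0^2=c_0(\delta/t_0^2)(\delta/\beta)$ and $t_0^2\leq\sqrt{c_0}\,\delta/\beta$. Hence
$$W\geq\tfrac12\,{\rm diag}\big(\delta/t_0^2,\ \tfrac\delta4D^2Q\big),\qquad \det W\geq\frac{c\,\delta^2}{t_0^2\beta^2}\geq\frac{c}{c_0}\,t_0^2.$$
For small $c_0$ this contradicts $\det W=t^2f\leq Ct_0^2$.
\end{proof}

Let $L=t_0^2/\delta=\sqrt{c_0/\beta}$, and consider on $[\frac12,1]\times[0,1]$ the function
$$Y(\tau,s)=t_0^{-2}\,\zeta\big(t_0\tau,(1-s)\theta^++s\theta^-\big).$$
By \eqref{W}, \eqref{a} and \eqref{mono}, we have $Y\geq0$, $Y_\tau\geq0$ and $Y_{ss}\geq-C$. Claim \ref{low} then gives
\begin{equation}\label{growth}
0\leq Y\leq2/L+Cs.
\end{equation}
The entries $W_{ij}$ are bounded by \eqref{upper}, and $\det W\geq ct^2$. Since $1\leq|\theta^+-\theta^-|\leq3$, Hadamard's inequality yields
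$$(Y_{\tau\tau}+CY_\tau)(Y_{ss}+C)\geq c,$$
with both factors positive. Fix a nonzero function $0\leq\chi\in C_c^\infty(\frac12,1)$. By \eqref{growth} and integration by parts, $\int\chi\,(Y_{\tau\tau}+CY_\tau)\,d\tau\leq C(1/L+s)$. The Cauchy-Schwarz inequality now gives
$$\int\chi\,(Y_{ss}+C)\,d\tau\geq\frac c{1/L+s}.$$
We integrate over $1/L\leq s\leq1/2$. From \eqref{growth} and $Y_{ss}\geq-C$ we have $Y_s(\tau,1/L)\geq-C$ and $Y_s(\tau,1/2)\leq C$, so $\log L\leq C$. This is false for small $\beta$, and Theorem \ref{reg} is proved. \hfill$\Box$

\section{Isolated singularities with flat faces}\label{examples}

Let $n\geq5$, and assume that the sectional curvature at $p$ is not constant. Subsection \ref{data} chooses boundary data adapted to $\bR$, Subsection \ref{dirichlet} solves the corresponding Dirichlet problem with a vertex at $p$, and Subsection \ref{face} finds the flat face.

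\subsection{The boundary data}\label{data}

There are orthonormal vectors $X,Y,Z$ with $\langle\bR(X,Y)Y,Z\rangle\neq0$. Indeed, otherwise every operator $\bR(\cdot,Y)Y$ would be a multiple of the identity on $Y^\perp$, and the sectional curvature would be constant. Choose an orthonormal basis $e_1,e_n$ of ${\rm span}(X,Y)$ with $e_n$ in the kernel of $\langle\bR(X,Y)\,\cdot\,,Z\rangle$, and let $e_{n+1}=\pm Z$. With the right sign,
\begin{equation}\label{kappa}
\kappa:=\langle\bR(e_n,e_1)e_1,e_{n+1}\rangle>0,\qquad\langle\bR(e_n,e_1)e_n,e_{n+1}\rangle=0.
\end{equation}
We complete these vectors to a basis for the normal coordinates, write $\theta=(s,\theta')\in\R\times\R^{n-2}$, and let $F_0=\{t(e_n+se_1):t\geq0,\ |s|\leq1\}$.

There is a convex $1$-homogeneous function $h_0\geq0$, smooth off the origin, such that:
\begin{enumerate}
\item[(a)] $h_0=0$ on $F_0$, and $h_0(\theta,1)\geq|\theta'|^2$ for $|\theta|\leq3/2$.
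\item[(b)] For $x\neq0$, the kernel of $D^2h_0(x)$ is $\R x$ if $x\notin F_0$, and ${\rm span}(e_1,e_n)$ if $x\in F_0$.
\end{enumerate}
To construct it, let $m$ be smooth, with $m=0$ on $[-1,1]$ and $m''>0$ elsewhere. The function $h_1=t\big((1+s^2/20)|\theta'|^2+m(s)\big)$ has these properties on $\{|\theta|\leq2\}$. For large $C$, the function $h_2=C(|x|-2x_n)$ is less than $h_1-|x|$ near $F_0\setminus\{0\}$ and greater than $h_1+|x|$ near $\{|\theta|=2\}$. Take
$$h_0=\tfrac12(h_1+h_2)+|x|\,m_0\big((h_1-h_2)/|x|\big)\quad\text{on }\{x_n>0,\ |\theta|<2\},$$
and $h_0=h_2$ elsewhere, where $m_0$ is smooth and convex with $m_0(y)=|y|/2$ for $|y|\geq1$. Then $h_0\geq\max\{h_1,h_2\}$ on this cone, and $D^2h_0$ dominates a convex combination of $D^2h_1$ and $D^2h_2$. Properties (a) and (b) follow.

Next, let $m_1$ be a smooth convex function equal to $\max\{y,0.6\}$ outside $(0.55,0.65)$. The function $|x|^2x_n$ has positive definite Hessian where $x_n>|x|/2$. Hence $|x|^3m_1(x_n/|x|)$, being a convex nondecreasing function of $|x|^2x_n$ and $|x|^3$, has positive definite Hessian off the origin. Define
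$$\psi=h_0+\phi,\qquad \phi=C_1|x|^3m_1(x_n/|x|)-\frac\kappa6|x|x_1^2,$$
and put $\Lambda=2\sup|Dh_0|+2$. By taking $C_1$ large, we can make $D^2\phi\geq C_2|x|I$ with $C_2$ as large as we wish. By (b), $\det D^2\psi\geq c|x|^{4-n}$.

Let $\psi_\ep$ be the mollification of $\psi$ at scale $\ep$. Throughout, $\rho$ is small and $\ep$ is small in terms of $\rho$. On $\overline{B}_\rho$ we have $|D\psi_\ep|\leq\Lambda/2$, $|\psi_\ep|\leq\Lambda(|x|+\ep)$ and $D^2\psi_\ep\geq c(n)C_2(|x|+\ep)I$. In view of \eqref{A}, we can fix $C_1$ so that $w[\psi_\ep]\geq\frac12D^2\psi_\ep$. By concavity of $\det^{1/n}$, it follows that $\det w[\psi_\ep]\geq c\rho^{4-n}$. As $n\geq5$, the Gauss-Kronecker curvature $\cK_\ep(x)$ of the graph of $\psi_\ep$ satisfies
\begin{equation}\label{sub}
\cK_\ep\geq2\sup\cK,
\end{equation}
the supremum being taken over a fixed neighborhood of $p$.

\subsection{The Dirichlet problem with a vertex}\label{dirichlet}

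\begin{proposition}\label{exist}
For small $\rho$ there is a Lipschitz function $u$ on $\overline{B}_\rho$ that is a smooth solution of \eqref{MA} in $B_\rho\setminus\{0\}$, with
$$|Du|\leq\Lambda,\qquad u(0)=0,\qquad u\geq\psi,\qquad u=\psi\ \text{ on }\partial B_\rho.$$
\end{proposition}
\begin{proof}
Let $0\leq\chi\leq1$ be smooth, with $\chi=0$ on $B_\ep$ and $\chi=1$ off $B_{2\ep}$. For $0\leq\tau\leq1$ and a large constant $L=L(\ep)$, set
$$\cK^\tau(x,z)=\tau\chi\,\cK(x,z)+(1-\tau\chi)\,\cK_\ep(x)\,e^{L(z-\psi_\ep(x))}.$$
We look for $u\in C^\infty(\overline B_\rho)$ solving \eqref{MA} for $\cK^\tau$, with $u=\psi_\ep$ on $\partial B_\rho$ and $|Du|<\Lambda$. For $\tau=0$, the function $\psi_\ep$ is a solution. We now estimate an arbitrary solution; note that $|u|\leq C\rho$.

\emph{Step 1: height and gradient.} Suppose that $u<\psi_\ep$ somewhere. At the point given by Lemma \ref{touch}, put $d=\psi_\ep-u\in(0,C\rho]$. There $\cK^\tau\geq e^{-Cd}\cK_\ep$. But \eqref{sub} gives $\cK^\tau\leq\cK_\ep\max\{1/2,e^{-Ld}\}$, a contradiction. So $u\geq\psi_\ep$.

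On $\partial B_\rho$, the radial derivative of $u$ is thus at most that of $\psi_\ep$. Since $D^2u\geq-C\rho I$, restriction to a diameter shows that it is at least $-\Lambda/2-C\rho^2$. The same semiconvexity bounds $|Du|$ by its boundary maximum plus $C\rho^2$. Hence $|Du|\leq\Lambda/\sqrt2+C\rho^2<0.9\Lambda$.

The function $u+|x|^2/2$ is convex with bounded gradient, and $w\leq D^2u+I$. So $\int_{B_\ep}\det w\leq C$. If $u\geq\psi_\ep+\ep$ on $B_\ep$, then $\det w\geq ce^{L\ep}$ there, which is impossible for large $L$. Therefore $|u(0)|\leq C\ep$, and \eqref{radial} gives
\begin{equation}\label{v}
x\cdot Du-u\geq-C\ep.
\end{equation}

\emph{Step 2: tangential convexity at the boundary.} Let $x=\rho e$ with $|e|=1$, and let $\xi\perp e$ be a unit vector. By \eqref{v} and $u\geq\psi_\ep$, we have $Du(x)=Dh_0(e)+O(\rho^2)$. If $\varphi_\ep$ is the $1$-homogeneous extension of the boundary values, then
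$$u_{\xi\xi}=(\varphi_\ep)_{\xi\xi}+\rho^{-2}(x\cdot Du-u).$$
As $\ep\to0$, $\varphi_\ep$ converges smoothly near $\partial B_\rho$ to $h_0+\rho^2\phi/|x|^2$. So, by \eqref{Gamma} and \eqref{v},
\begin{equation}\label{tang}
\rho\, w(\xi,\xi)\geq D^2h_0(e)(\xi,\xi)+\rho^2\big(q(e,\xi)-o(1)\big)
\end{equation}
as $\rho\to0$. Here $q$ is the continuous function
$$q(e,\xi)=D^2(\phi/|x|^2)(e)(\xi,\xi)+\tfrac23\,\omega\big(\bR(P,X)X\big),$$
with $P=(e,h_0(e))$, $X=(\xi,Dh_0(e)\cdot\xi)$ and $\omega=dz-Dh_0(e)\cdot dx$.

By (b), the first term of \eqref{tang} vanishes only when $e=\sin\alpha\,e_1+\cos\alpha\,e_n$ with $|\alpha|\leq\pi/4$, and $\pm\xi=\cos\alpha\,e_1-\sin\alpha\,e_n$. Near such a point $\phi/|x|^2=C_1x_n-\kappa x_1^2/(6|x|)$, and $Dh_0(e)=0$. So \eqref{kappa} gives
$$q(e,\xi)=-\frac\kappa6(2-3\sin^2\alpha)+\frac23\kappa\cos\alpha>0.$$
By compactness, $w(\xi,\xi)\geq c\rho$ for all $e,\xi$, once $\rho$ is small.

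\emph{Step 3: second derivatives.} From now on $\rho$ is fixed. Let $(w^{ij})=w^{-1}$, $T={\rm tr}\,w^{-1}$ and
$$\cL=w^{ij}\big(\partial_{ij}+A_{ij,y_k}\partial_k\big)-(\log J)_{y_k}\partial_k.$$
Since $\rho$ is small, $\cL|x|^2\geq T-C\rho$. Work on the annulus $\rho/2\leq|x|\leq\rho$, and let $V$ be a rotation field. Differentiating the equation and using $w^{ij}u_{jk}=\delta_{ik}+O(T)$, we get $|\cL V(u-\psi_\ep)|\leq C(1+T)$. Also,
$$\cL e^{\mu|x|^2}\geq\mu e^{\mu|x|^2}\big(T-C\rho+4\mu w^{ij}x_ix_j\big)\geq1+T$$
for large $\mu$, because $T/2+4\mu w^{ij}x_ix_j\geq c(\mu|x|^2/\det w)^{1/n}$. The maximum principle gives $|V(u-\psi_\ep)|\leq C(e^{\mu\rho^2}-e^{\mu|x|^2})$, which bounds the mixed second derivatives on $\partial B_\rho$. The tangential ones are bounded by the gradient estimate. Step 2 and the equation then bound the remaining one.

The constants in this step may depend on $\ep$, but not on $\tau$. \emph{For $\tau=1$ they do not depend on $\ep$}, since $\cK^1=\cK$ on the annulus. Lemma \ref{pog}, with the first choice in \eqref{eta}, now bounds $D^2u$ on $\overline B_\rho$ for fixed $\ep$. The equation is then concave and uniformly elliptic. For such equations a $C^2$ bound implies $C^{2,\alpha}$ bounds, in the interior and up to the boundary, by the theorems of Evans and Krylov \cite[Sections 17.4 and 17.8]{GT}. Schauder theory bounds all higher derivatives. So the set of $\tau$ for which a solution exists is closed.

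\emph{Step 4: openness.} The linearized operator is
$$\cL'=\cL+w^{ij}A_{ij,z}-\partial_z\log(\cK^\tau J).$$
Let $\vartheta\in[0,1]$ be the quotient of the exponential term of $\cK^\tau$ by $\cK^\tau$, so that $\partial_z\log\cK^\tau\geq L\vartheta-C$. If $C_3\rho\leq1/2$, then
$$\cL'(1-C_3|x|^2)\leq-(C_3-C)T+C-L\vartheta/2,$$
with $C$ independent of $\rho$ and $\ep$. Where $\vartheta\geq1/2$, this is negative because $L$ is large. Where $\vartheta<1/2$, we have $\cK^\tau\leq2\cK$ and hence $T\geq c$, so it is negative for a large constant $C_3$ chosen before $\rho$. Thus $\cL'$ has a positive strict supersolution and is invertible with Dirichlet conditions. The implicit function theorem gives openness.

We obtain a solution $u_\ep$ for $\tau=1$. It solves \eqref{MA} for $\cK$ on $\{r\geq C\ep\}$, and its boundary second derivatives are bounded independently of $\ep$. Lemma \ref{pog}, with the second choice in \eqref{eta} and $C\ep$ in place of $\ep$, bounds $D^2u_\ep$ on compact subsets of $B_\rho\setminus\{0\}$, uniformly as $\ep\to0$. A subsequence converges uniformly on $\overline B_\rho$, and smoothly in $B_\rho\setminus\{0\}$, to the required function.
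\end{proof}

The tangent cone of $u$ satisfies $h\geq h_0$, so $h$ is not linear. Hence the graph of $u$ has an isolated singularity at $p$.

\subsection{Proof of Theorem \ref{flat}}\label{face}

We show that $h$ is linear on a planar sector when $\rho$ is small. Write $h(\theta)$ for $h(\theta,1)$. We will choose a small constant $\lambda$, then a large constant $\mu$, and finally $\rho$. Terms $o(1)$ refer to $\rho\to0$.

Let $Z(\theta)$ be the value of $\zeta$ at the point of $\partial B_\rho$ with direction $\theta$. For $|\theta|\leq1.1$,
$$Z(\theta)=h_0(\theta)+C_1\rho^2-\frac{\kappa\rho^2s^2}{6\sqrt{1+|\theta|^2}}.$$
By \eqref{mono}, $h_0\leq h\leq Z$. Since $h$ is convex,
\begin{equation}\label{ends}
0\leq h(s,0)\leq Z_1:=Z(\pm1,0)=O(\rho^2)\qquad\text{for }|s|\leq1.
\end{equation}
For $|s|\leq\frac12+o(1)$ and $|\theta'|=o(1)$, the formula for $Z$ gives
\begin{equation}\label{gap}
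Z(\theta)-Z_1\geq|\theta'|^2+\kappa\rho^2/13.
\end{equation}

\begin{claim}\label{rays}
If $\lambda$ is small, there is a linear change of coordinates, fixing $x_1$ and $x_n$ and tending to the identity as $\rho\to0$, after which:
\begin{enumerate}
\item[(i)] $h(\pm\frac12,0)=0$.
\item[(ii)] $h(s,\theta')\geq2\lambda|\theta'|^2$ for $\frac12\leq|s|\leq1$ and $|\theta'|\leq\frac12$.
\item[(iii)] $h(s,\theta')\geq\frac12|\theta'|^2-C\rho^2$ for $|s|\leq1$ and $|\theta'|\leq\frac12$.
\item[(iv)] On the original sphere $\partial B_\rho$, $\zeta\geq2\lambda|\theta'|^2+\kappa\rho^2/20$ for $|s|\leq\frac12+\mu\rho$ and $|\theta'|\leq\sqrt\rho$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim \ref{rays}]
Let $\lambda\leq1/16$, and let $(\eta_+,\eta_-)$ minimize
$$h(\tfrac12,\eta_+)+h(-\tfrac12,\eta_-)-4\lambda|\eta_++\eta_-|^2$$
over $|\eta_\pm|\leq1$. By (a) and \eqref{ends}, $|\eta_\pm|\leq C\rho$ with $C$ independent of $\lambda$. Put $y'=8\lambda(\eta_++\eta_-)$. Varying $\eta_+$ and $\eta_-$ separately, we find that for $|\eta|\leq1$
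\begin{equation}\label{supp}
h(\pm\tfrac12,\eta)\geq h(\pm\tfrac12,\eta_\pm)+y'\cdot(\eta-\eta_\pm)+4\lambda|\eta-\eta_\pm|^2.
\end{equation}
Let $\ell(\theta)=y'\cdot\theta'+\ell_0(s)$ be the affine function that agrees with $h$ at the two points $(\pm\frac12,\eta_\pm)$. Then $\ell_0(\pm\frac12)=O(\rho^2)$. Also, $\ell_0(\pm\frac12)\leq Z_1$ by \eqref{supp} at $\eta=0$ and \eqref{ends}. Let $\eta(s)=O(\rho)$ be the affine map with $\eta(\pm\frac12)=\eta_\pm$. Our change of coordinates replaces $z$ by $z-t\,\ell(\theta)$ and $\theta'$ by $\theta'-\eta(s)$.

Item (i) is clear, and (iii) follows from (a). For $s\in[\frac12,1]$ and $\tau=1/(s+\frac12)\geq\frac12$, convexity, (i) and \eqref{supp} give
$$\tau h(s,\theta')\geq h(\tfrac12,\tau\theta')\geq4\lambda\tau^2|\theta'|^2.$$
Negative values of $s$ are treated in the same way, which proves (ii). Finally, in the old coordinates \eqref{gap} gives
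$$Z-\ell\geq\tfrac12|\theta'|^2+\kappa\rho^2/13-C\lambda^2\rho^2-o(\rho^2),$$
while $2\lambda|\theta'-\eta(s)|^2\leq4\lambda|\theta'|^2+C\lambda\rho^2$. For small $\lambda$ this proves (iv).
\end{proof}

We work from now on in the new coordinates, and set
$$\hat\kappa=dz\big(\bR(e_n,e_1)e_1\big)=\kappa+o(1),\qquad\hat\kappa_0=dz\big(\bR(e_n,e_1)e_n\big)=o(1).$$
Let $q=\frac14-s^2$ and $Y(s)=\frac12q\,(\hat\kappa+4\hat\kappa_0s)$. Then
\begin{equation}\label{Y}
Y'+\hat\kappa s+\hat\kappa_0=6\hat\kappa_0q,\qquad Y''=-\kappa+o(1).
\end{equation}
On the part $\cD$ of the original ball where $t>0$, $|s|<\frac12+\mu t$ and $|\theta'|<\sqrt\rho$, we consider the barrier $\Psi=t\,b$, with
$$b=\frac{t^2}6Y(s)+\frac{\kappa\mu}{16}t^3+\lambda(1+t)|\theta'|^2.$$

\begin{claim}\label{barrier}
If $\mu$ is large and $\rho$ is small, then $w[\Psi]>0$ and $\det w[\Psi]>\sup f$ in $\cD$.
\end{claim}
\begin{proof}[Proof of Claim \ref{barrier}]
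Put $\varrho=t+|\theta'|=o(1)$. Then $b$ and $D\Psi$ are $O(\varrho)$. So the position vector of the graph is $P=t(e_n+se_1+O(\varrho))$, its tangent vectors along $\partial_t$ and $\partial_s$ are $e_n+se_1+O(\varrho)$ and $t(e_1+O(\varrho))$, and $\omega=dz+O(\varrho)$. By \eqref{Gamma},
$$a_{ss}=\tfrac23\hat\kappa t^2+O(t^2\varrho),\qquad a_{ts}=\tfrac13t(\hat\kappa s+\hat\kappa_0)+O(t\varrho).$$
Let $j,l$ index the variables $\theta'$. From \eqref{W}, \eqref{a} and \eqref{Y} we obtain
\begin{gather*}
W_{tt}=Y+\tfrac34\kappa\mu t+2\lambda|\theta'|^2/t+O(t^2+t|\theta'|^2),\\
W_{ss}=\big(\tfrac\kappa2+o(1)\big)t^2,\qquad W_{jl}=2\lambda\delta_{jl}+o(1),\\
W_{ts}=2\hat\kappa_0tq+O(t\varrho),\qquad W_{tj}=O(\varrho),\qquad W_{sj}=O(t^2).
\end{gather*}
In $\cD$ we have $q\geq-\mu t(1+\mu t)$ and $Y=(\frac\kappa2+o(1))q$. Hence
$$W_{tt}\geq\tfrac\kappa3\max\{q,0\}+\tfrac15\kappa\mu t+\lambda|\theta'|^2/t.$$
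It follows that $\varrho^2=o(W_{tt})$ and $\hat\kappa_0^2q^2=o(W_{tt})$. So the square of every off-diagonal entry of $W$ is $o(1)$ times the product of the two corresponding diagonal entries. Thus $W>0$, and
$$\det w[\Psi]=t^{2-n}\det W\geq c(n)\,\lambda^{n-2}\kappa^2\mu\,t^{5-n}.$$
Since $n\geq5$, the claim follows by taking $\mu$ large.
\end{proof}

Let us check that $u\geq\Psi$ on $\partial\cD$. Both functions vanish at the origin. Where $|s|=\frac12+\mu t$,
$$\frac{t^2}6Y+\frac{\kappa\mu}{16}t^3=\kappa\mu t^3\Big(-\frac1{12}+\frac1{16}+o(1)\Big)<0,$$
so $b\leq2\lambda|\theta'|^2\leq h\leq\zeta$ by (ii). Throughout $\cD$ we have $b\leq2\lambda|\theta'|^2+\kappa\rho^2/48+o(\rho^2)$. Therefore $b\leq\zeta$ where $|\theta'|=\sqrt\rho$, by (iii), and on the sphere $\partial B_\rho$, by (iv).

Lemma \ref{touch} and Claim \ref{barrier} now give $u\geq\Psi$ in $\cD$. Letting $t\to0$, we get $h(s,0)\geq0$ for $|s|\leq\frac12$. By (i) and convexity, $h(s,0)=0$ on this interval. So the tangent cone contains a planar sector. A supporting hyperplane at a relative interior point of the sector contains all of it, and determines a flat face. This proves Theorem \ref{flat}. \hfill$\Box$

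\subsection{Proof of Theorem \ref{main}}

The implication $(2)\Rightarrow(1)$ is item (4) of Theorem \ref{reg}. Conversely, suppose that (1) holds and $n\geq5$. By Theorem \ref{flat}, the sectional curvature is constant at each point. By Schur's lemma, it is constant on $M$. \hfill$\Box$

\begin{example}
The spaces $\mathbb{H}^n\times\R$ and $\S^n\times\R$ with $n\geq5$, and $\mathbb{CP}^m$ with $m\geq3$, satisfy the hypothesis of Theorem \ref{flat} at every point. Each of them contains hypersurfaces of Gauss-Kronecker curvature $1$ that are real analytic away from one point, and whose limit unit normal at that point has a corner. By Theorem \ref{reg}, there are no such examples in $\mathbb{H}^4\times\R$, $\S^4\times\R$ or $\mathbb{CP}^2$.
\end{example}

\end{document}
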